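\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{theorem}

\newenvironment{proof}{\par \noindent{\bf Proof: }}{\hspace{\stretch{1}} $\Box$ \par \mbox{}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
}

\DeclareMathOperator*{\holim}{holim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}

\title{Descent in Coarse Geometry without Homotopy Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}
Mitchener's descent theorem passes from a coarse isomorphism conjecture to the
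injectivity of an equivariant assembly map, for any two functors related by
what he calls the {\em local property}.  We prove this theorem by a single
diagram chase.

The local property, as originally formulated, is too strong to hold in
algebraic $K$-theory.  We therefore also prove descent from a sheetwise version
of the property, which does hold there.  This second proof takes one finite
homotopy limit.  Neither proof involves homotopy fixed points, a spectral
sequence, or the behaviour of the functors on infinite disjoint unions.

\section{Introduction}

A {\em descent} argument shows that an equivariant assembly map is injective,
starting from the knowledge that a non-equivariant one is an isomorphism.  The
method is due to Carlsson \cite{Car1} and Carlsson and Pedersen \cite{CP} in
algebraic $K$- and $L$-theory; for the analytic version, see \cite{HR,Roe}.
Mitchener \cite{Mitch1} stated a descent theorem for general coarsely excisive
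functors, and applied it again in \cite{Mitch2}.

The usual proof, of which there is a concise account in section 7.10 of
\cite{LR}, has three parts.  One maps the equivariant theory to the homotopy
fixed points of the non-equivariant theory.  One shows that the non-equivariant
theory turns the cone on a free orbit into an infinite product; in algebraic
$K$-theory this rests on a theorem of Carlsson \cite{Car2}.  Finally, one
compares two equivariant homology theories, by induction over cells or, as in
\cite{Mitch1}, by a spectral sequence.  The later versions in \cite{BR,BEKW2},
which allow torsion, retain the step involving products.

We show here that the theorem in \cite{Mitch1} needs none of these parts.  Its
hypothesis, the local property, already makes the forgetful map injective on the
domain of the equivariant assembly map, and naturality does the rest.  This is
theorem \ref{main}, and a reader who wants only that result can stop at the end
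of section \ref{descent}.

The same observation shows that the local property is very restrictive.  It
fails for algebraic $K$-theory when $\Z$ acts on $\R$ (example \ref{line}).  So
that our simplification does not depend on this feature of the definition, we
prove in theorem \ref{main2} that descent also follows when the two theories
merely agree on single sheets of a covering.  That proof keeps the central idea
of \cite{Car1,CP}, which is to factor a map through a homotopy limit of
contractible spectra.  The difference is that we restrict to small open sets
{\em before} taking the limit.  The limit is then finite, the Mayer-Vietoris
property computes it, and no product theorem is required.  Restriction to open
sets is itself a familiar tool in controlled $K$-theory; see \cite{Weiss}.

We use the language of \cite{Mitch1}, but none of its results.

\section{Coarse Spaces}

A {\em coarse space} is a set $X$ with a family of {\em controlled} subsets of
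$X\times X$, which includes the diagonal and the finite sets, and is stable
under subsets, finite unions, reflection and composition.  We write $M[A]$ for
the set of $y$ such that $(x,y)\in M$ for some $x\in A$.  The {\em bounded} sets
are the sets $M[\{ x\} ]$ with $M$ controlled.  A map is {\em coarse} if images
of controlled sets are controlled and preimages of bounded sets are bounded.  A
{\em coarse topological space} is in addition a Hausdorff space, in which each
controlled set has an open controlled neighbourhood and each bounded set has
compact closure.  Its compact subsets are then bounded.

A decomposition $X=A\cup B$ is {\em coarsely excisive} if, for each controlled
$m$, the set $m[A]\cap m[B]$ lies in $M[A\cap B]$ for some controlled $M$.  The
space $X$ is {\em flasque} if it has a self-map $\tau$ with controlled graph,
such that each bounded set misses $\tau^n[X]$ for large $n$, and
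$\bigcup_n (\tau \times \tau )^n[M]$ is controlled whenever $M$ is.

Throughout, $G$ is a discrete group.  In a {\em coarse $G$-space} it acts on the
right by coarse maps, which are homeomorphisms if there is a topology.  Such a
space is {\em $G$-flasque} if $\tau$ can be chosen equivariant.

\begin{definition} \label{cones}
Let $X$ be a coarse topological space, and put $\cO X = X\times (-\infty ,1)$.
A set $M\subseteq \cO X\times \cO X$ is controlled if:

\begin{itemize}

\item It is controlled for the product of the coarse structure of $X$ and the
metric coarse structure of $(-\infty ,1)$.

\item Whenever one coordinate of a net in $M$ converges to a point of
$X\times \{ 1\}$, the other coordinate converges to the same point.

\end{itemize}

We give $\cC X = X\times [0,1)$ and $\cS X = X\times (-\infty ,0]$ the subspace
structures, and identify their intersection with $X$.
\end{definition}

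The second condition is continuous control, as in \cite{ACFP}, and the two-ended
shape is that of the cone at infinity in \cite{BEKW1}.\footnote{These models
differ from those printed in \cite{Mitch1}.  There the flasque piece is taken to
be $X\times [0,1)$ with continuous control, but this is not flasque when $X$
consists of two points.  The choice is immaterial to the proof of theorem
\ref{main}, which applies word for word to any equivariant maps
$X\rightarrow \cC X\rightarrow \cO X$ that yield the fibrations (\ref{fib}).}
It has the following immediate consequence.
\begin{itemize}
\item[($\ast$)] If $m$ is controlled and $A\subseteq \cO X$, then any point of
$X\times \{ 1\}$ in the closure of $m[A]$ is in the closure of $A$.
\end{itemize}
Call a subset of $\cO X$ {\em negligible} if its closure misses
$X\times \{ 1\}$.

\begin{lemma} \label{halves}
Let $X$ be a coarse topological $G$-space.  Then $\cS X$ is $G$-flasque, and the
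decomposition $\cO X = \cS X\cup \cC X$ is coarsely excisive.
\end{lemma}

\begin{proof}
The space $\cS X$ has the product structure, so we can take
$\tau (x,t) = (x,t-1)$.  If $m$ is controlled, the set $P=m[\cS X]\cap m[\cC X]$
is negligible by ($\ast$), and the coordinate $t$ is bounded on it.  Hence the
map $P\rightarrow X$ given by $(x,t)\mapsto (x,0)$ has controlled graph.
\end{proof}

\section{Assembly}

Fix a coarsely excisive functor $E$ and a coarsely $G$-excisive functor $E_G$ in
the sense of \cite{Mitch1}.  Thus $E$ is a functor from coarse spaces and coarse
maps to spectra, and $E_G$ is a spectrum-valued functor on a category of coarse
$G$-spaces whose morphisms include the inclusions of invariant subspaces.  Only
two of the axioms concern us.

\begin{itemize}

\item The functor $E$ is weakly contractible on flasque spaces, and $E_G$ is
weakly contractible on $G$-flasque spaces.

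\item The functor $E$ turns a coarsely excisive decomposition into a homotopy
push-out square, and so does $E_G$ when the two pieces are invariant.

\end{itemize}

For a coarse topological $G$-space $X$, lemma \ref{halves} therefore gives weak
fibrations
\begin{equation} \label{fib}
\begin{array}{ccccc}
E_G(X) & \longrightarrow & E_G(\cC X) & \stackrel{v_G}{\longrightarrow} & E_G(\cO X), \\
E(X) & \longrightarrow & E(\cC X) & \stackrel{v}{\longrightarrow} & E(\cO X).
\end{array}
\end{equation}

\begin{definition}
The boundary maps
\[ \partial_G \colon \Omega E_G(\cO X)\rightarrow E_G(X), \qquad
\partial \colon \Omega E(\cO X)\rightarrow E(X) \]
are the {\em equivariant} and {\em coarse assembly maps}.  The {\em coarse
isomorphism conjecture} holds for $E$ and $X$ if $\partial$ is a stable
equivalence.
\end{definition}

The two functors are linked in \cite{Mitch1} as follows.

\begin{definition} \label{local}
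The functor $E_G$ has the {\em local property} relative to $E$ if a natural map
$i\colon E_G\rightarrow E$ is given for which
\[ E_G(\cO Y)\stackrel{i}{\longrightarrow} E(\cO Y)
\stackrel{\pi_\ast}{\longrightarrow} E(\cO Y/G) \]
is a stable equivalence for every free cocompact coarse $G$-space $Y$.  Here
$\pi$ is the quotient map.
\end{definition}

Since $\pi$ need not be coarse, the existence of $\pi_\ast$ is part of what this
definition supposes.  We need to know nothing further about that map.

\section{Descent} \label{descent}

The next result is the main theorem of \cite{Mitch1}.  The local property is
implicit in the statement there, and explicit in its restatement as theorem 4.3
of \cite{Mitch2}.

The finiteness hypothesis calls for a comment.  It serves in \cite{Mitch1} to
replace $X$ by a finite complex $K$ inside the cone functors.  The homotopy
invariance of $E_G(\cO -)$ that allows this is asserted there for cocompact
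spaces, so $X$ is tacitly cocompact.  We accommodate both possible readings: in
the theorem, either $X$ is cocompact, or the homotopy equivalence
$K\rightarrow X$ is understood to induce stable equivalences under $E_G(\cO -)$
and $E(\cO -)$.  Theorem \ref{main2} will need neither convention.

\begin{theorem} \label{main}
Assume that $E_G$ has the local property relative to $E$.  Let $X$ be a free
coarse $G$-space with the $G$-homotopy type of a finite $G$-$CW$-complex $K$.
If the coarse isomorphism conjecture holds for $E$ and $X$, then
\[ \partial_G \colon \Omega E_G(\cO X)\rightarrow E_G(X) \]
is injective on all stable homotopy groups.
\end{theorem}

\begin{proof}
Put $Y=X$ if $X$ is cocompact, and $Y=K$ otherwise; the complex $K$ is free
because it maps equivariantly to $X$.  Since $\pi_\ast \circ i$ is a stable
equivalence on $\cO Y$, the map $i$ is injective on homotopy groups there.  By
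naturality, the same is true of $i\colon E_G(\cO X)\rightarrow E(\cO X)$.

Let $a\in \pi_{n+1}E_G(\cO X)$ satisfy $\partial_G(a)=0$.  By exactness,
$a=v_G(c)$ for some $c\in \pi_{n+1}E_G(\cC X)$, and so
\[ \partial (i(a)) = \partial (i(v_G(c))) = \partial (v(i(c))) = 0 . \]
As $\partial$ and $i$ are both injective, $a=0$.
\end{proof}

Notice that only the injectivity of $\partial$ was used, and that for cocompact
$X$ the complex $K$ played no part.

\section{Sheets}

We turn to a version of the local property suited to $K$-theory.  From now on,
$X$ is a metrisable coarse topological $G$-space, not necessarily cocompact.

For closed $Y\subseteq X$, put
\[ \cO_Y = \cS X\cup (Y\times [0,1))\subseteq \cO X, \qquad h(Y)=E(\cO_Y) . \]
For closed $Y'\subseteq Y$, let $h(Y,Y')$ be the functorial homotopy cofibre of
$h(Y')\rightarrow h(Y)$.  Define $h_G$ from $E_G$ in the same way on invariant
closed sets.  Then $h(X)=E(\cO X)$ and $h_G(X)=E_G(\cO X)$, while
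$h(\emptyset )$ and $h_G(\emptyset )$ are weakly contractible.

Our first lemma is the standard excision property of continuous control.

\begin{lemma} \label{excision}
For closed $Y,Y'\subseteq X$, the map
$h(Y,Y\cap Y')\rightarrow h(Y\cup Y',Y')$ is a stable equivalence.  The same
holds for $h_G$ if $Y$ and $Y'$ are invariant.
\end{lemma}

\begin{proof}
We check that the decomposition $\cO_{Y\cup Y'}=\cO_Y\cup \cO_{Y'}$ is coarsely
excisive.  Let $m$ be controlled, and put $P=m[\cO_Y]\cap m[\cO_{Y'}]$.  It is
enough to find a map $r\colon P\rightarrow \cO_{Y\cap Y'}$ with controlled
graph.

Choose a metric $d$ for the topology of $X$, and an open controlled
neighbourhood $N$ of the diagonal.  Given $(x,t)\in P$, look for $y\in Y\cap Y'$
with $(x,y)\in N$ and $d(x,y)\leq 2d(x,Y\cap Y')$.  If there is such a point,
choose one and put $r(x,t)=(y,t)$.  Otherwise put $r(x,t)=(x,\min (t,0))$.

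The graph of $r$ satisfies the first condition of definition \ref{cones}, and we
may test the second on sequences.  Suppose $p_n\in P$ and
$p_n\rightarrow (x,1)$.  Then $x\in Y\cap Y'$ by ($\ast$), so the first formula
eventually applies, and $r(p_n)\rightarrow (x,1)$.  Conversely, suppose
$r(p_n)\rightarrow (x,1)$.  Then the points $p_n$ lie in a compact subset of
$X\times (-\infty ,1]$, and their second coordinates tend to $1$.  By the case
just treated, every convergent subsequence has limit $(x,1)$.  Hence
$p_n\rightarrow (x,1)$.
\end{proof}

Call a closed set $Z\subseteq X$ a {\em sheet} if the translates $Zg$, for
$g\in G$, are pairwise disjoint and form a locally finite family.  The sets $ZG$
and $ZG\setminus Z$ are then closed, and $h(ZG,ZG\setminus Z)\simeq h(Z)$ by
excision.

\begin{definition} \label{sheetwise}
The functor $E_G$ has the {\em sheetwise local property} on $X$, relative to
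$E$, if there is a natural map $i\colon E_G\rightarrow E$ such that:

\begin{itemize}

\item We have $g_\ast \circ i=i$ for all $g\in G$, where $g_\ast$ is the result
of applying $E$ to translation by $g$.

\item For every sheet $Z\subseteq X$, the following composite is a stable
equivalence:
\[ h_G(ZG)\stackrel{i}{\longrightarrow} h(ZG)\longrightarrow
h(ZG,ZG\setminus Z) . \]

\end{itemize}

\end{definition}

In contrast to definition \ref{local}, we consider only trivial coverings, and
we project onto one sheet instead of adding up all of them.  Both conditions
have counterparts in the usual proof of descent.  The first is what produces the
map to homotopy fixed points.  If one knows that $h(ZG)\simeq \prod_g h(Zg)$,
the second says exactly that this map is an equivalence on $ZG$.  We do not
assume any such product formula.

\begin{lemma} \label{open}
Assume the sheetwise local property, and let $U$ be an open subset of $X$
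contained in a sheet.  Then $i$ induces a stable equivalence
\[ h_G(X,X\setminus UG)\rightarrow h(X,X\setminus U) . \]
\end{lemma}

\begin{proof}
Let $Z$ be the sheet, and put $F=Z\setminus U$ and $R=ZG\setminus Z$.  We have a
map of cofibre sequences
\[ \begin{array}{ccccc}
h_G(FG) & \rightarrow & h_G(ZG) & \rightarrow & h_G(ZG,FG) \\
\downarrow & & \downarrow & & \downarrow \\
h(F\cup R,R) & \rightarrow & h(ZG,R) & \rightarrow & h(ZG,F\cup R) .
\end{array} \]
Both $F$ and $Z$ are sheets, and $h(FG,FG\setminus F)\simeq h(F\cup R,R)$ by
excision.  So the first two vertical maps are stable equivalences, and hence so
is the third.  Since $FG=ZG\setminus UG$ and $F\cup R=ZG\setminus U$, excision
identifies the third map with the one in the statement.
\end{proof}

\section{Examples}

In this section, on which the next does not depend, we test the two local
properties in algebraic $K$-theory.

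Let $\cA$ be a small additive category.  For a coarse space $T$, let $\cA (T)$
be the category of geometric modules, in the functorial form of \cite{Weiss}.
An object places objects of $\cA$ at the points of a subset of $T$ whose
intersection with each bounded set is finite, and a morphism is a matrix with
controlled support.  If $G$ acts on $T$, let $\cA_G(T)$ be the fixed
subcategory.  Take $E=\K \cA$ and $E_G=\K \cA_G$, where $\K$ is non-connective
$K$-theory, and let $i$ be induced by inclusion.

\begin{example} \label{line}
Let $G=\Z$ act on $\R$ by translation, and let $\cA$ consist of the
finite-dimensional vector spaces over a field $k$.  The standard identifications
of the domains of the assembly maps (see \cite{CP,Weiss}) give
\[ \pi_1E_G(\cO \R )\cong H_0(S^1;\K \cA )\cong \Z , \qquad
\pi_1E(\cO \R )\cong H_0^{\mathrm{lf}}(\R ;\K \cA )\cong K_{-1}(k)=0 . \]
So $i$ is not injective, and definition \ref{local} is not satisfied for any
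choice of $\pi_\ast$.
\end{example}

\begin{proposition}
Let $G$ act freely by isometries on a proper metric space $X$, with its bounded
coarse structure.  Then $\K \cA_G$ has the sheetwise local property on $X$
relative to $\K \cA$.
\end{proposition}

\begin{proof}
The equation $g_\ast \circ i=i$ holds by construction.  For the second
condition, we use the theorem that a Karoubi filtration of an additive category
$\mathcal U$ by a subcategory $\mathcal N$ gives a fibration
$\K {\mathcal N}\rightarrow \K {\mathcal U}\rightarrow
\K ({\mathcal U}/{\mathcal N})$; see \cite{CaP}.

By ($\ast$), restriction to negligible subsets is a Karoubi filtration of
$\cA (\cO_Y)$ by the modules of negligible support.  The map
$(x,t)\mapsto (x,\min (t,0))$ shows that these form a category equivalent to
$\cA (\cS X)$, whose $K$-theory vanishes by an Eilenberg swindle.  Thus $h(Y)$
is the $K$-theory of the quotient, which we call the category of germs over $Y$.
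In the same way, $h_G(Y)$ is the $K$-theory of the category of invariant germs.

Let $Z$ be a sheet, and consider a morphism over $\cO_{ZG}$.  Each point of
$Zg\times \{ 1\}$ has a neighbourhood that meets $\cO_{ZG}$ only in
$Zg\times (0,1)$.  By continuous control, the matrix entries that do not lie
within a single set $Zg\times (0,1)$ therefore involve only a negligible set of
points, and vanish as germs.

Hence the category of germs over $ZG$ is the product of those over $Z$ and
$ZG\setminus Z$, and the composite in definition \ref{sheetwise} is induced by
restricting an invariant germ to $Z\times (0,1)$.  For the same reason, this
restriction is an equivalence of categories.  Its inverse sends a module or
morphism over $Z\times (0,1)$ to the sum of its translates.  Such sums preserve
local finiteness, control and negligibility, because $G$ acts by isometries and
the family of translates of $Z$ is locally finite.
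\end{proof}

\section{Descent from Sheets}

For an invariant open set $W\subseteq X$, write $H(W)=h_G(X,X\setminus W)$.
This is contravariant in $W$, with $H(X)\simeq E_G(\cO X)$ and $H(\emptyset )$
weakly contractible.  By lemma \ref{excision}, the spectrum $H(W\cup W')$ is the
homotopy pull-back of
\[ H(W)\rightarrow H(W\cap W')\leftarrow H(W') . \]

We record the well-known extension of this fact to finitely many sets.  As
usual, homotopy limits are formed after a functorial fibrant replacement.

\begin{lemma} \label{cech}
Let $W_1,\ldots ,W_n$ be invariant open sets.  For non-empty
$\sigma \subseteq \{ 1,\ldots ,n\}$, put $W_\sigma =\bigcap_{k\in \sigma}W_k$.
Then the map
\[ H(W_1\cup \cdots \cup W_n)\rightarrow \holim_\sigma H(W_\sigma ) \]
is a stable equivalence.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial.  For $n>1$, the right-hand side is the homotopy
pull-back of
\[ \holim_\rho H(W_\rho )\rightarrow \holim_\rho H(W_\rho \cap W_n)
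\leftarrow H(W_n) , \]
where $\rho$ runs over the non-empty subsets of $\{ 1,\ldots ,n-1\}$.  By
induction, this diagram is equivalent to
$H(W)\rightarrow H(W\cap W_n)\leftarrow H(W_n)$, where
$W=W_1\cup \cdots \cup W_{n-1}$.
\end{proof}

\begin{theorem} \label{main2}
Let $X$ be a free metrisable coarse topological $G$-space with the $G$-homotopy
type of a finite $G$-$CW$-complex $K$.  Assume that $E_G$ has the sheetwise
local property on $X$ relative to $E$.  If the coarse isomorphism conjecture
holds for $E$ and $X$, then
$\partial_G \colon \Omega E_G(\cO X)\rightarrow E_G(X)$ has a left inverse in
the stable homotopy category.
\end{theorem}

\begin{proof}
By the fibrations (\ref{fib}), the spectrum $E(\cC X)$ is weakly contractible,
and it suffices to show that $v_G$ is zero in the stable homotopy category.

The complex $K$ is free, and $K/G$ is homotopy equivalent to a finite simplicial
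complex $L$ (theorem 2C.5 of \cite{Hat}), with vertices $1,\ldots ,n$, say.
Pulling back the covering $K\rightarrow K/G$, we obtain a principal $G$-covering
$\tilde{L}\rightarrow L$ and a continuous equivariant map
$f\colon X\rightarrow \tilde{L}$.  Let $W_k\subseteq X$ be the preimage of the
open star of the vertex $k$.  These sets cover $X$, and $W_\sigma$ is empty
unless $\sigma$ is a simplex of $L$.

For each simplex $\sigma$, choose a lift $\tilde{\sigma}$ to $\tilde{L}$, and
let $U_\sigma$ be the preimage under $f$ of its open star.  Then
$W_\sigma =U_\sigma G$.  Moreover, $U_\sigma$ lies in the preimage of the closed
star of a vertex of $\tilde{\sigma}$.  This preimage is a sheet, because
$\tilde{L}$ is locally finite and the covering is trivial over each closed star
in $L$.

For simplices $\sigma \subseteq \tau$, let $g_{\sigma \tau}$ be the unique
element of $G$ with $\tilde{\sigma}g_{\sigma \tau}\subseteq \tilde{\tau}$.  Then
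$U_\tau \subseteq U_\sigma g_{\sigma \tau}$, and
$g_{\sigma \tau}g_{\tau \rho}=g_{\sigma \rho}$ whenever
$\sigma \subseteq \tau \subseteq \rho$.  Translation by these elements therefore
makes
\[ A_\sigma =E(\cC X), \qquad B_\sigma =h(X,X\setminus U_\sigma ) \]
into functors of $\sigma$.  Extend them to all non-empty subsets of
$\{ 1,\ldots ,n\}$ by putting $A_\sigma =B_\sigma =\ast$ when $\sigma$ is not a
simplex.  We have commutative squares
\[ \begin{array}{ccc}
E_G(\cC X) & \longrightarrow & H(W_\sigma ) \\
\downarrow & & \downarrow \\
A_\sigma & \longrightarrow & B_\sigma
\end{array} \]
with the rows induced by $v_G$ and $v$, and the columns by $i$.  They are
natural in $\sigma$ because $g_\ast \circ i=i$.  The right-hand column is a
stable equivalence, by lemma \ref{open} if $\sigma$ is a simplex, and trivially
otherwise.  Passing to homotopy limits and using lemma \ref{cech}, we obtain a
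commutative square
\[ \begin{array}{ccc}
E_G(\cC X) & \stackrel{v_G}{\longrightarrow} & E_G(\cO X) \\
\downarrow & & \phantom{\simeq}\downarrow \simeq \\
\holim_\sigma A_\sigma & \longrightarrow & \holim_\sigma B_\sigma .
\end{array} \]
Every $A_\sigma$ is weakly contractible, and hence so is the lower left corner.
Therefore $v_G$ is zero.
\end{proof}

\end{document}
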